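\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cyc}{\mathop{\mathfrak S}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Instantons and parallel torsion on almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Hermitian--Yang--Mills equation for the characteristic connection of a compact almost Hermitian manifold forces the torsion $H$ to be parallel. No restriction is placed on the dimension or on the Lee form. For slope $\lambda\leq0$, the torsion is parallel if and only if the $(4,0)$-part of $\dd H$ vanishes. In particular, the Strominger--Bismut connection of a compact Hermitian manifold is an $\SU(n)$-instanton if and only if it has parallel torsion and restricted holonomy in $\SU(n)$, and every solution of negative slope is K\"ahler--Einstein. For positive slope, rigidity holds on complex surfaces and fails in every higher dimension: each twistor space of a positive quaternionic K\"ahler manifold, for instance $\C P^{2m+1}$, carries a solution with non-parallel torsion.
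\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1986, Strominger showed that supersymmetric compactifications of the heterotic string are governed by a Hermitian connection with totally skew-symmetric torsion \cite{Str}. Every Hermitian manifold has exactly one such connection, the \emph{Strominger--Bismut connection} \cite{Bis}. More generally, an almost Hermitian manifold $(M^{2n},g,J)$ has one precisely when its Nijenhuis tensor is a $3$-form, and it is again unique \cite[Theorem 10.1]{FI}. We call it the \emph{characteristic connection} and denote it by $\nabla$. We write $H$ for its torsion $3$-form and $R$ for its curvature.

The connection $\nabla$ is \emph{Hermitian--Yang--Mills of slope} $\lambda\in\R$ if
\begin{equation}\label{eq:HYM}
R(JX,JY)=R(X,Y)\qquad\text{and}\qquad \sum_{a=1}^nR(Z_a,\bar Z_a)=\lambda\,\Id\quad\text{on }T^{1,0}M,
\end{equation}
where $Z_1,\dots,Z_n$ is a unitary frame of $T^{1,0}M$. For $\lambda=0$, this says that the curvature $2$-forms lie in $\mathfrak{su}(n)$, and $\nabla$ is then called an \emph{$\SU(n)$-instanton}. On a K\"ahler manifold, \eqref{eq:HYM} is the Einstein equation. In the presence of torsion it is relevant to the Hull--Strominger system, whose solutions satisfy the heterotic equations of motion exactly when the chosen connection on the tangent bundle is an instanton \cite{Iva10}. Solutions in which this connection is $\nabla$ were found in \cite{FIUV,OUV}, and the six-dimensional homogeneous spaces carrying invariant ones were determined in \cite{OU}.

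There is one evident source of instantons. If $\nabla H=0$, then $R$ is symmetric in its two pairs of arguments, so $\nabla$ is an instanton as soon as its holonomy lies in $\SU(n)$. The problem is whether there are others. For holonomy contained in $\SU(3)$, Ivanov and Ugarte proved that there are none on compact $6$-manifolds with co-closed Lee form, nor on balanced $6$-manifolds \cite{IU}. Ivanov obtained the same conclusion for compact $8$-manifolds with holonomy in $\SU(4)$ and closed torsion \cite[Theorem 7.12]{Iva26}. We know of no answer in the literature for arbitrary dimension, even for integrable $J$, nor for non-zero slope.

The purpose of this paper is to give one. We assume nothing about the dimension, the holonomy or the Lee form. Our first result identifies the exact obstruction to parallel torsion.

\begin{theorem}\label{thm:main}
Let $(M^{2n},g,J)$ be a compact connected almost Hermitian manifold whose characteristic connection is Hermitian--Yang--Mills of slope $\lambda\leq0$. The following conditions are equivalent:
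\begin{enumerate}
\item $\nabla H=0$;
\item $\dd H$ is of type $(2,2)$;
\item the $(4,0)$-part of $\dd H$ vanishes;
\item the Nijenhuis tensor is $\nabla$-parallel.
\end{enumerate}
If they hold and $\lambda<0$, then $g$ is K\"ahler--Einstein.
\end{theorem}

These conditions are automatic when $J$ is integrable, when $n\leq3$, when $\dd H=0$, and when the heterotic anomaly cancellation condition holds. Thus the theorem contains the compact results of \cite{IU,Iva26} recalled above. They are not automatic in general: for each $n\geq4$ they fail on $S^7\times T^{2n-7}$ (Example \ref{ex:S7}). Compactness cannot be weakened to completeness either (Example \ref{ex:C2}).

For complex manifolds we settle the question for every dimension and every slope. Positive slope behaves differently from the other two cases.

\begin{theorem}\label{thm:herm}
Let $n\geq2$, and let $\nabla$ be the Strominger--Bismut connection of a compact connected Hermitian manifold of complex dimension $n$.
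\begin{enumerate}
\item $\nabla$ is an $\SU(n)$-instanton if and only if $\nabla H=0$ and the restricted holonomy of $\nabla$ is contained in $\SU(n)$.
\item If $\nabla$ is Hermitian--Yang--Mills of slope $\lambda$, and either $\lambda<0$, or $\lambda>0$ and $n=2$, then the metric is K\"ahler--Einstein.
\item For every $n\geq3$ and every $\lambda>0$, there is such a manifold for which $\nabla$ is Hermitian--Yang--Mills of slope $\lambda$ and $\nabla H\neq0$. For $n=2m+1$, the complex manifold may be the twistor space of any compact positive quaternionic K\"ahler $4m$-manifold.
\end{enumerate}
\end{theorem}

By (1), compact Hermitian manifolds with an instanton Strominger--Bismut connection belong to the class of Bismut torsion-parallel manifolds studied by Zhao and Zheng \cite{ZZ}. By (3), the space $\C P^{2m+1}$ carries a solution of \eqref{eq:HYM} besides the Fubini--Study metric. The canonical variation of twistor metrics in which we find it is classical, but we have not seen this solution noted before.

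The proof of Theorem \ref{thm:main} separates the tensor $\nabla H$ by type. The first half of \eqref{eq:HYM} implies that $\nabla H$ equals $-\frac12\dd H$ outside type $(2,2)$. This localizes an identity that Ivanov and Stanchev proved for connections satisfying the Riemannian first Bianchi identity \cite{IS}. In the integrable case, the relation between the $(2,0)$-part of the curvature and the derivative of the torsion is known, see \cite{ZZ}. We then apply the Bochner argument of Kobayashi--Wu and Gauduchon \cite{KW,Gau} twice, first to $H^{3,0}$ and then to $H^{2,1}$. The Lee form enters only as a first-order term, which the maximum principle ignores. That principle is also used in \cite{Iva26} for closed torsion.

The paper is organized as follows. Section \ref{sec:prelim} collects conventions and the Bianchi identities. Section \ref{sec:nonpos} proves Theorem \ref{thm:main} and draws its consequences. Section \ref{sec:pos} treats positive slope, beginning with a local rigidity result for surfaces. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{thm:herm}. The curvature computation for twistor spaces needs separate notation and is deferred to Section \ref{sec:twistor}.

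\section{Almost Hermitian Manifolds with Skew-Symmetric Torsion}\label{sec:prelim}

\subsection{Preliminaries on the Characteristic Connection}

Throughout, $(M^{2n},g,J)$ is a connected almost Hermitian manifold with a connection $\nabla$ such that $\nabla g=0$, $\nabla J=0$, and
\[
H(X,Y,Z)=g(\nabla_XY-\nabla_YX-[X,Y],Z)
\]
is a $3$-form. We also write $H(X,Y)$ for the torsion vector. All tensors are extended complex multilinearly. Our curvature conventions are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W).
\]
With $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$, the Ricci identity on tensors reads
\begin{equation}\label{eq:ricci}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{H(X,Y)}.
\end{equation}

Let $\cyc$ denote the cyclic sum over $X,Y,Z$, and consider the $4$-form
\[
\sigma(X,Y,Z,W)=\cyc g\big(H(X,Y),H(Z,W)\big).
\]
The first Bianchi identity and the expression of $\dd$ in terms of $\nabla$ give (see \cite{FI} or \cite[\S2.1]{IU})
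\begin{align}
\cyc R(X,Y,Z,W)&=\cyc(\nabla_XH)(Y,Z,W)+\sigma(X,Y,Z,W),\label{eq:b1}\\
\dd H(X,Y,Z,W)&=\cyc(\nabla_XH)(Y,Z,W)-(\nabla_WH)(X,Y,Z)+2\sigma(X,Y,Z,W).\nonumber
\end{align}
Subtracting, we get
\begin{equation}\label{eq:b2}
\cyc R(X,Y,Z,W)=(\dd H-\sigma)(X,Y,Z,W)+(\nabla_WH)(X,Y,Z).
\end{equation}

Since $\nabla J=0$, the connection preserves the decomposition of forms by type. We write
\[
H=H^{3,0}+H^{2,1}+H^{1,2}+H^{0,3}.
\]
For vector fields $X,Y,Z$ of type $(1,0)$ we have $g([X,Y],Z)=-H(X,Y,Z)$. Hence the Nijenhuis tensor is a non-zero constant multiple of $H^{3,0}+H^{0,3}$, and $J$ is integrable if and only if $H^{3,0}=0$.

\subsection{The Mean Curvature and the Ricci Form}

A unitary frame $Z_1,\dots,Z_n$ of $T^{1,0}M$ satisfies $g(Z_a,\bar Z_b)=\delta_{ab}$. Indices $a$ and $\bar a$ stand for the arguments $Z_a$ and $\bar Z_a$. We set
\[
K=\sum_aR(Z_a,\bar Z_a),\qquad \rho(X,Y)=\sum_aR(X,Y,Z_a,\bar Z_a),\qquad \xi=\sum_aH(Z_a,\bar Z_a).
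\]
The form $\rho$ is the curvature of the connection induced on $\Lambda^nT^{1,0}M$. It is therefore closed, and it vanishes if and only if the restricted holonomy lies in $\SU(n)$.

If \eqref{eq:HYM} holds, then $K=-\lambda\,\Id$ on $T^{0,1}M$. Consequently $K$, acting as a derivation, satisfies
\begin{equation}\label{eq:weight}
K\alpha=-(p-q)\lambda\,\alpha\qquad\text{for every $(p,q)$-form }\alpha.
\end{equation}

\begin{lemma}\label{lm:par}
Suppose that $\nabla H=0$.
\begin{enumerate}
\item $\nabla$ is an $\SU(n)$-instanton if and only if $\rho=0$.
\item If $\nabla$ is Hermitian--Yang--Mills of slope $\lambda\neq0$, then $H=0$ and $g$ is K\"ahler--Einstein.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:b1}, the tensor $R-\frac13\sigma$ satisfies the Riemannian first Bianchi identity. It follows that $R(X,Y,Z,W)=R(Z,W,X,Y)$. Since $R$ is of type $(1,1)$ in its second pair of arguments, the same holds for the first pair, and $g(KX,Y)=\rho(X,Y)$. This proves (1).

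The curvature annihilates the parallel forms $H^{p,q}$, and $p-q$ is odd for each of them. So \eqref{eq:weight} gives $\lambda H=0$. If $H=0$, then $\nabla$ is the Levi-Civita connection, $g$ is K\"ahler, and $K$ is the Ricci endomorphism on $T^{1,0}M$. This proves (2).
\end{proof}

\section{The Instanton Condition for Slope $\lambda\leq0$}\label{sec:nonpos}

\subsection{A Necessary Condition}

We say that $R$ is \emph{of type $(1,1)$} if the first equation in \eqref{eq:HYM} holds. This condition alone determines most of $\nabla H$.

\begin{lemma}\label{lm:type}
Suppose that $R$ is of type $(1,1)$. Let each of $X,Y,Z,W$ be of type $(1,0)$ or $(0,1)$, and suppose that the number of those of type $(1,0)$ is not two. Then
\begin{equation}\label{eq:type}
(\nabla_XH)(Y,Z,W)=-\tfrac12\,\dd H(X,Y,Z,W).
\end{equation}
\end{lemma}

\begin{proof}
The tensor $R$ is of type $(1,1)$ in both pairs of arguments. Hence it vanishes on the four given vectors, in whichever order they are taken. Applying \eqref{eq:b2} to $(Y,Z,W,X)$, we obtain
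\[
(\nabla_XH)(Y,Z,W)=-(\dd H-\sigma)(Y,Z,W,X)=(\dd H-\sigma)(X,Y,Z,W).
\]
The same holds for every permutation of the four vectors. Substituting in \eqref{eq:b1} gives $3(\dd H-\sigma)+\sigma=0$ on $(X,Y,Z,W)$. Thus $\sigma=\frac32\dd H$ on this quadruple, and \eqref{eq:type} follows.
\end{proof}

\subsection{Necessary and Sufficient Conditions}

Let $\xi''$ be the $(0,1)$-part of $\xi$, and let $V=\xi''+\overline{\xi''}$, a real vector field. We denote by $\Delta=\operatorname{div}\operatorname{grad}$ the Laplacian on functions.

\begin{lemma}\label{lm:bochner}
Suppose that $\nabla$ is Hermitian--Yang--Mills of slope $\lambda$. Let $\alpha$ be a $(p,q)$-form with $\nabla_Z\alpha=0$ for all $Z\in T^{1,0}M$. Then
\begin{equation}\label{eq:lap}
\sum_a\nabla^2_{a,\bar a}\alpha=-(p-q)\lambda\,\alpha-\nabla_{\xi''}\alpha
\end{equation}
and
\begin{equation}\label{eq:bochner}
\Delta|\alpha|^2+V|\alpha|^2=2|\nabla\alpha|^2-2(p-q)\lambda\,|\alpha|^2 .
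\end{equation}
In particular, if $p>q$, $\lambda\leq0$ and $|\alpha|$ attains its maximum, then $\nabla\alpha=0$.
\end{lemma}

\begin{proof}
As $\nabla$ preserves types, the hypothesis gives $\nabla^2_{\bar a,a}\alpha=0$ and $\nabla_\xi\alpha=\nabla_{\xi''}\alpha$. So \eqref{eq:lap} follows from \eqref{eq:ricci} and \eqref{eq:weight}.

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on forms, linear in the first argument, and put $f=|\alpha|^2$. For $Z\in T^{1,0}M$ we have
\[
\bar Zf=\langle\nabla_{\bar Z}\alpha,\alpha\rangle+\langle\alpha,\nabla_Z\alpha\rangle=\langle\nabla_{\bar Z}\alpha,\alpha\rangle .
\]
Differentiating once more and using \eqref{eq:lap},
\[
\sum_a\nabla^2_{a,\bar a}f=\sum_a\Big(\langle\nabla^2_{a,\bar a}\alpha,\alpha\rangle+|\nabla_{\bar a}\alpha|^2\Big)
=|\nabla\alpha|^2-(p-q)\lambda f-\xi''f .
\]
Now add the complex conjugate equation. The left-hand side becomes $\tr_g\nabla^2f$. This equals $\Delta f$, because $\nabla$ differs from the Levi-Civita connection by the skew-symmetric tensor $\frac12H$. We have proved \eqref{eq:bochner}.

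If $p>q$ and $\lambda\leq0$, then $\Delta f+Vf\geq2|\nabla\alpha|^2\geq0$. If $f$ attains its maximum, it is constant by Hopf's strong maximum principle \cite[Theorem 3.5]{GT}. Hence $\nabla\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nabla H=0$, Lemma \ref{lm:type} shows that $\dd H$ has no components outside type $(2,2)$. So (1) implies (2), and (2) plainly implies (3).

Assume (3). Taking all four vectors of type $(1,0)$ in \eqref{eq:type}, we get $\nabla_ZH^{3,0}=0$ for every $Z\in T^{1,0}M$. By Lemma \ref{lm:bochner} and compactness, $H^{3,0}$ is parallel. This is (4).

Assume (4), and let $X,Y,Z,W$ be of type $(1,0)$. Two applications of \eqref{eq:type} give
\begin{equation}\label{eq:swap}
(\nabla_XH)(Y,Z,\bar W)=-\tfrac12\dd H(X,Y,Z,\bar W)=\tfrac12\dd H(\bar W,X,Y,Z)=-(\nabla_{\bar W}H)(X,Y,Z).
\end{equation}
The last term vanishes by (4). Therefore $\nabla_XH^{2,1}=0$ for every $X\in T^{1,0}M$, and Lemma \ref{lm:bochner} shows that $H^{2,1}$ is parallel. Since $H$ is real, (1) follows.

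The final assertion is Lemma \ref{lm:par}(2).
\end{proof}

\begin{remark}\label{rem:max}
Compactness was used only to ensure that $|H^{3,0}|$ and $|H^{2,1}|$ attain their maxima. So Theorem \ref{thm:main} also holds on every locally homogeneous almost Hermitian manifold. This includes left-invariant structures on arbitrary Lie groups, unimodular or not.
\end{remark}

\begin{corollary}\label{cor:inst}
Let $M$ be compact or locally homogeneous, and assume one of the following:
\begin{enumerate}
\item $J$ is integrable;
\item $n\leq3$;
\item $\dd H$ is a real linear combination of forms $\tr(F\wedge F)$, where each $F$ is a curvature form of type $(1,1)$; this includes the case $\dd H=0$.
\end{enumerate}
Then $\nabla$ is an $\SU(n)$-instanton if and only if $\nabla H=0$ and $\rho=0$. In that case the Lee form is parallel. If moreover $M$ is compact and the Lee form is exact, then it vanishes.
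\end{corollary}

\begin{proof}
In case (1) the Nijenhuis tensor vanishes, and in cases (2) and (3) the $(4,0)$-part of $\dd H$ vanishes. So an instanton has parallel torsion by Theorem \ref{thm:main} and Remark \ref{rem:max}. The equivalence then follows from Lemma \ref{lm:par}(1).

The Lee form is a contraction of $H$ with $g$ and $J$ \cite[\S2.2]{IU}, so it is parallel along with $H$. An exact $1$-form on a compact manifold has a zero, and a parallel form with a zero vanishes.
\end{proof}

Condition (3) is the form taken by the anomaly cancellation condition when both connections in it are instantons. In that setting the Lee form is a multiple of the differential of the dilaton. Hence, in any dimension, a compact solution for which $\nabla$ is an instanton has constant dilaton.

\section{The Instanton Condition for Slope $\lambda>0$}\label{sec:pos}

For $\lambda>0$, the two terms on the right of \eqref{eq:bochner} have opposite signs. On surfaces a second identity, which comes from $\dd\rho=0$, restores rigidity. It is a local identity.

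\subsection{Complex Surfaces}

\begin{proposition}\label{pro:surf}
Let $n=2$, with $M$ not necessarily compact. If $\nabla$ is Hermitian--Yang--Mills of slope $\lambda\neq0$, then $g$ is K\"ahler--Einstein.
\end{proposition}

\begin{proof}
Define a $(1,0)$-form $\eta$ by $\eta_c=\sum_aH(Z_a,\bar Z_a,Z_c)$, so that $\xi''=\sum_c\eta_c\bar Z_c$. Since $n=2$, we have $H^{3,0}=0$ and
\begin{equation}\label{eq:H2}
H_{a\bar bc}=\delta_{ab}\eta_c-\delta_{cb}\eta_a,\qquad H(Z_a,Z_c)=\eta_aZ_c-\eta_cZ_a .
\end{equation}
It suffices to prove that $\lambda\eta=0$. By \eqref{eq:swap}, $\nabla_Z\eta=0$ for all $Z\in T^{1,0}M$. Put
\[
P_{c\bar d}=(\nabla_{\bar d}\eta)_c,\qquad P^*_{c\bar d}=\overline{P_{d\bar c}}=(\nabla_c\bar\eta)_{\bar d},\qquad u=\sum_aP_{a\bar a}.
\]
For any tensor $B$ with components $B_{c\bar d}$, write $(B\eta)_c=\sum_dB_{c\bar d}\,\eta_d$.

We first express $\rho$ in terms of $P$. Apply \eqref{eq:b2} to $(Z_a,\bar Z_b,Z_c,\bar Z_d)$ and to $(\bar Z_b,Z_c,\bar Z_d,Z_a)$. This gives
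\begin{align*}
R_{a\bar bc\bar d}-R_{c\bar ba\bar d}&=(\dd H-\sigma)_{a\bar bc\bar d}+(\nabla_{\bar d}H)_{a\bar bc},\\
R_{c\bar ba\bar d}-R_{c\bar da\bar b}&=-(\dd H-\sigma)_{a\bar bc\bar d}+(\nabla_aH)_{\bar bc\bar d}.
\end{align*}
Add these equations, sum over $a=b$, and use \eqref{eq:H2} and its conjugate. The result is
\[
\lambda\delta_{cd}-\rho_{c\bar d}=P_{c\bar d}+P^*_{c\bar d}-\bar u\,\delta_{cd}.
\]
By the definitions of $\rho$ and $K$, we have $\sum_c\rho_{c\bar c}=2\lambda$. Taking the trace, we see that $u$ is real, and so
\begin{equation}\label{eq:rho}
\rho_{c\bar d}=(\lambda+u)\delta_{cd}-P_{c\bar d}-P^*_{c\bar d}.
\end{equation}

Next we compute the divergence of \eqref{eq:rho}. Equation \eqref{eq:lap} for $\alpha=\eta$ reads
\[
\sum_a(\nabla_aP)_{c\bar a}=-\lambda\eta_c-(P\eta)_c .
\]
From \eqref{eq:ricci}, \eqref{eq:H2} and $R(Z_a,Z_c)=0$, we obtain
\[
\sum_a(\nabla_aP^*)_{c\bar a}=\sum_a\Big((\nabla^2_{c,a}\bar\eta)_{\bar a}-(\nabla_{H(Z_a,Z_c)}\bar\eta)_{\bar a}\Big)=Z_cu-(P^*\eta)_c+u\,\eta_c .
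\]
The terms $Z_cu$ cancel in the divergence of \eqref{eq:rho}, which leaves
\begin{equation}\label{eq:div}
\sum_a(\nabla_a\rho)_{c\bar a}=\lambda\eta_c+(P\eta)_c+(P^*\eta)_c-u\,\eta_c=2\lambda\eta_c-(\rho\eta)_c .
\end{equation}

On the other hand, $\rho$ is a closed $(1,1)$-form of constant trace, and
\[
\dd\rho(X,Y,Z)=\cyc\big((\nabla_X\rho)(Y,Z)+\rho(H(X,Y),Z)\big).
\]
Evaluate this on $(Z_a,Z_c,\bar Z_a)$ and sum over $a$. Of the three derivative terms, only $\sum_a(\nabla_a\rho)_{c\bar a}$ survives. The first two torsion terms are $\sum_{a,e}H_{ac\bar e}\,\rho_{e\bar a}$ and $-\sum_{a,e}H_{c\bar ae}\,\rho_{a\bar e}$, and they cancel. The third is $-\rho(\xi,Z_c)=(\rho\eta)_c$. Hence
\[
\sum_a(\nabla_a\rho)_{c\bar a}=-(\rho\eta)_c .
\]
Comparing with \eqref{eq:div} gives $\lambda\eta=0$.
\end{proof}

\subsection{Twistor Spaces}

Let $N^{4m}$ be a compact quaternionic K\"ahler manifold of positive scalar curvature. For $m=1$, this means a half conformally flat Einstein manifold of positive scalar curvature. Its twistor space $\mathcal Z$ is a compact complex manifold of dimension $2m+1$ \cite{Sal}. Rescaling the fibres of $\mathcal Z\to N$ by a factor $t>0$ gives a family of Hermitian metrics $g_t$. We normalize the family as in Section \ref{sec:twistor}, so that the K\"ahler metric is $g_2$.

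\begin{proposition}\label{pro:twistor}
The Strominger--Bismut connection of $g_t$ has curvature of type $(1,1)$ for every $t>0$. It is Hermitian--Yang--Mills if and only if $t=2$ or $t=\frac m{2m+1}$. In the second case the slope is
\[
\lambda=\frac{2(m+1)^3}{m(2m+1)},
\]
and the torsion is not parallel.
\end{proposition}

\begin{proof}
Put $b^2=(t-1)^2/t$. By Lemma \ref{lm:twistor} below, the curvature is of type $(1,1)$. By the same lemma, $K$ has eigenvalue $m+t^{-1}+b^2$ on horizontal $(1,0)$-vectors, and $2m+2t^{-1}-2mb^2$ on vertical ones. These agree if and only if $(2m+1)b^2=m+t^{-1}$, that is,
\[
0=(2m+1)(t-1)^2-mt-1=(t-2)\big((2m+1)t-m\big).
\]
The common value is then $\lambda=(2m+2)b^2$. For $t=\frac m{2m+1}$ we have $b^2=\frac{(m+1)^2}{m(2m+1)}$, which gives the stated slope. Finally, $H\neq0$ for $t\neq2$ by Lemma \ref{lm:twistor}, so $\nabla H\neq0$ by Lemma \ref{lm:par}(2).
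\end{proof}

\section{Examples and Classification}\label{sec:ex}

We give three examples and then prove Theorem \ref{thm:herm}. The first shows that the class in Theorem \ref{thm:herm}(1) contains non-flat, non-K\"ahler manifolds in every dimension $n\geq3$. The other two show that the hypotheses of our results are needed.

We use moving frames. Let $\phi^1,\dots,\phi^n$ be the coframe dual to a unitary frame. A connection preserving $g$ and $J$ is given by a skew-Hermitian matrix $\vartheta$ of $1$-forms, with $\nabla Z_j=\sum_k\vartheta^k_j\otimes Z_k$. Its torsion and curvature forms are
\begin{equation}\label{eq:cartan}
\tau^k=\dd\phi^k+\sum_j\vartheta^k_j\wedge\phi^j,\qquad\Theta=\dd\vartheta+\vartheta\wedge\vartheta .
\end{equation}
It is the characteristic connection, with torsion a real $3$-form $H$, exactly when $\tau^k=\bar Z_k\lrcorner H$ for all $k$. Moreover, $K=\sum_a\Theta(Z_a,\bar Z_a)$.

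\begin{example}\label{ex:heis}
Let $n\geq3$, and let $a_1,\dots,a_{n-1}$ be integers with sum zero, not all zero. Consider a compact quotient of the $2$-step nilpotent Lie group with unitary coframe $\phi^1,\dots,\phi^{n-1}$, $\phi^n=(e+\ii e')/\sqrt2$, where $e$ and $e'$ are real and
\[
\dd\phi^1=\dots=\dd\phi^{n-1}=\dd e'=0,\qquad \dd e=F:=\ii\sum_{j<n}a_j\,\phi^j\wedge\bar\phi^j .
\]
The complex structure is integrable. The diagonal matrix $\vartheta=\operatorname{diag}(\ii a_1e,\dots,\ii a_{n-1}e,0)$ has torsion $H=e\wedge F$, which is parallel. Its curvature is $\operatorname{diag}(\ii a_1F,\dots,\ii a_{n-1}F,0)$. Since $F$ is a primitive $(1,1)$-form, $\nabla$ is a non-flat $\SU(n)$-instanton. For $n=3$, this example is due to Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV}.
\end{example}

\begin{example}\label{ex:S7}
Seven anticommuting orthogonal complex structures on $\R^8$ define an orthonormal frame of Killing fields on $S^7$. The flat metric connection that makes this frame parallel has skew-symmetric torsion \cite{CS,AF}. The torsion is not parallel, since otherwise the frame would have constant structure functions and $S^7$ would be a Lie group.

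For $n\geq4$, take the product with a flat torus $T^{2n-7}$, and let $J$ be an orthogonal almost complex structure with constant coefficients in the parallel frame. The product connection is then the characteristic connection of $J$. It is flat, hence an $\SU(n)$-instanton, and $\nabla H\neq0$. So all four conditions of Theorem \ref{thm:main} fail.
\end{example}

\begin{example}\label{ex:C2}
On $\C^2$, put $x=1+|z|^2$, and let $g$ be the Hermitian metric with unitary coframe $\phi^j=x^{-1/2}\dd z_j$. It is complete, because $\int_0^\infty(1+r^2)^{-1/2}\dd r=\infty$. Let $\beta=\sum_j\dd z_j\wedge\dd\bar z_j$ and $\vartheta=\Xi/x$, where
\[
\Xi^k_j=z_k\,\dd\bar z_j-\bar z_j\,\dd z_k+\tfrac12\delta_{jk}(\partial x-\bar\partial x).
\]
This matrix is skew-Hermitian and trace-free. From \eqref{eq:cartan},
\[
\tau^k=x^{-3/2}\big((\partial x-\bar\partial x)\wedge\dd z_k-z_k\beta\big)=\bar Z_k\lrcorner H,\qquad H=x^{-2}(\partial x-\bar\partial x)\wedge\beta .
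\]
So $\vartheta$ is the Strominger--Bismut connection, and its holonomy lies in $\SU(2)$.

We claim that $\Xi\wedge\Xi-\dd x\wedge\Xi=-|z|^2\dd\Xi$. By $\U(2)$-equivariance it suffices to check this at $z=(r,0)$, with $r$ real. There $\dd x=r(\dd z_1+\dd\bar z_1)$, and
\[
\Xi^1_1=-\Xi^2_2=\tfrac r2(\dd\bar z_1-\dd z_1),\qquad\Xi^1_2=r\,\dd\bar z_2,\qquad\Xi^2_1=-r\,\dd z_2 ,
\]
from which the claim follows. Therefore
\[
\Theta^k_j=x^{-2}\,\dd\Xi^k_j=x^{-2}\big(2\,\dd z_k\wedge\dd\bar z_j-\delta_{jk}\beta\big).
\]
These are primitive $(1,1)$-forms, so $\nabla$ is an instanton. Indeed it is the instanton of Belavin, Polyakov, Schwartz and Tyupkin \cite{BPST}; conformally flat metrics with torsion of this kind are familiar from the heterotic five-brane \cite{CHS}. The form $H$ vanishes at the origin and nowhere else, so it is not parallel. Products with $\C^{n-2}$ show that Theorem \ref{thm:herm}(1) fails for complete manifolds in every dimension $n\geq2$.
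\end{example}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
Part (1) is Corollary \ref{cor:inst}(1). Part (2) follows from Theorem \ref{thm:main} if $\lambda<0$, since the Nijenhuis tensor vanishes, and from Proposition \ref{pro:surf} if $\lambda>0$ and $n=2$.

For odd $n$, part (3) follows from Proposition \ref{pro:twistor}, since rescaling the metric produces any positive slope. Such twistor spaces exist for all $m\geq1$: that of $\mathbb HP^m$ is $\C P^{2m+1}$. For even $n\geq4$, take the product of an example of dimension $n-1$ with a round $\C P^1$ of the same slope. The Strominger--Bismut connection of a product is the product connection, so it satisfies \eqref{eq:HYM} and its torsion is not parallel.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item The trace condition in \eqref{eq:HYM} is essential. By Proposition \ref{pro:twistor}, curvature of type $(1,1)$ does not imply parallel torsion, even on compact homogeneous Hermitian manifolds.
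\item For a homogeneous Hermitian solution, \eqref{eq:swap} and \eqref{eq:bochner} give $|\nabla H|^2=\lambda|H|^2$. So in the twistor examples the slope measures exactly the failure of the torsion to be parallel.
\item Theorems \ref{thm:main} and \ref{thm:herm} say when the torsion must be parallel. We do not classify the solutions for which it is not, namely those of positive slope and the non-integrable ones with $(\dd H)^{4,0}\neq0$.
\end{enumerate}
\end{remarks}

\section{The Strominger--Bismut Connection of a Twistor Space}\label{sec:twistor}

This section contains the computation used in Proposition \ref{pro:twistor}.

\subsection{Notation}

Let
\[
\varepsilon=\begin{pmatrix}0&I_m\\-I_m&0\end{pmatrix},\qquad \mathfrak{sp}(m)=\{B\in\mathfrak u(2m):\varepsilon\bar B=B\varepsilon\}.
\]
We use the standard description of the curvature of a quaternionic K\"ahler manifold \cite{Sal}, \cite[Chapter 14]{Bes}. The $\mathfrak{sp}(1)$-part of the curvature is given by the three local K\"ahler forms, times a constant proportional to the scalar curvature. The $\mathfrak{sp}(m)$-part consists of $2$-forms that are primitive of type $(1,1)$ for every compatible almost complex structure.

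Pull back the tautological form and the Levi-Civita form of the $\mathrm{Sp}(m)\mathrm{Sp}(1)$-structure by a local section over $\mathcal Z$. We obtain a column $\alpha$ of $2m$ horizontal $(1,0)$-forms, a vertical $(1,0)$-form $\gamma_0$, an imaginary $1$-form $c$, and an $\mathfrak{sp}(m)$-valued $1$-form $A_0$. Here $c$ and $\gamma_0$ are the components of the $\mathfrak{sp}(1)$-part of the connection. Put
\[
A=A_0+\tfrac12c\,I_{2m},\qquad\Omega=\tfrac12\alpha^T\wedge\varepsilon\alpha .
\]
After rescaling the metric of $N$, the structure equations are
\begin{equation}\label{eq:structure}
\dd\alpha=-A\wedge\alpha+\gamma_0\wedge\varepsilon\bar\alpha,\qquad
\dd\gamma_0=-c\wedge\gamma_0-\Omega,\qquad
\dd c=\alpha^T\wedge\bar\alpha+2\gamma_0\wedge\bar\gamma_0 .
\end{equation}
The first expresses the vanishing of the torsion, and the other two give the $\mathfrak{sp}(1)$-curvature. The entries of $F_0=\dd A_0+A_0\wedge A_0$ are horizontal primitive $(1,1)$-forms.

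The signs in \eqref{eq:structure} can be checked on the Grassmannian of $2$-planes in $\C^{m+2}$. Let $(\theta_{jk})_{0\leq j,k\leq m+1}$ be the Maurer--Cartan form of $\U(m+2)$. Then \eqref{eq:structure} follows from $\dd\theta=-\theta\wedge\theta$, with
\[
\alpha=(\theta_{01},\dots,\theta_{0m},\theta_{1,m+1},\dots,\theta_{m,m+1})^T,\qquad\gamma_0=\theta_{0,m+1},\qquad c=\theta_{00}-\theta_{m+1,m+1}.
\]

For $t>0$, put $s=\sqrt t$ and $\gamma=s\gamma_0$. The metric $g_t$ is the one for which $(\alpha,\gamma)$ is a unitary coframe.

\subsection{The Connection and its Curvature}

\begin{lemma}\label{lm:twistor}
Let $b=s-s^{-1}$. In the coframe $(\alpha,\gamma)$, the Strominger--Bismut connection of $g_t$ and its torsion are
\begin{equation}\label{eq:theta}
\vartheta=\begin{pmatrix}A&b\,\varepsilon\bar\alpha\\-b\,(\varepsilon\alpha)^T&c\end{pmatrix},\qquad
H=\frac{t-2}{\sqrt t}\,\big(\Omega\wedge\bar\gamma+\bar\Omega\wedge\gamma\big).
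\end{equation}
The curvature is of type $(1,1)$, and
\[
K=\begin{pmatrix}(m+t^{-1}+b^2)I_{2m}&0\\0&2m+2t^{-1}-2mb^2\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The matrix $\vartheta$ is skew-Hermitian. Using \eqref{eq:cartan}, \eqref{eq:structure} and $(\varepsilon\alpha)^T\wedge\alpha=-2\Omega$, we find that its horizontal and vertical torsion forms are
\[
(b-s^{-1})\,\varepsilon\bar\alpha\wedge\gamma\qquad\text{and}\qquad(2b-s)\,\Omega .
\]
For $b=s-s^{-1}$, both coefficients equal $s-2s^{-1}=(t-2)/\sqrt t$. These forms are then the contractions of $H$ with the conjugate frame vectors. So $\vartheta$ is the Strominger--Bismut connection.

The diagonal blocks of $\Theta=\dd\vartheta+\vartheta\wedge\vartheta$ are
\[
\Theta_{11}=F_0+\tfrac12\dd c\,I_{2m}-b^2\,\varepsilon\bar\alpha\wedge(\varepsilon\alpha)^T,\qquad
\Theta_{22}=\dd c-b^2\,\alpha^T\wedge\bar\alpha .
\]
For the off-diagonal block, conjugate the first equation in \eqref{eq:structure} and use $\varepsilon\bar A=(A-c\,I_{2m})\varepsilon$ and $\varepsilon^2=-I_{2m}$. This gives
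\[
\varepsilon\,\dd\bar\alpha=-(A-c\,I_{2m})\wedge\varepsilon\bar\alpha-s^{-1}\bar\gamma\wedge\alpha ,
\]
and hence
\[
\Theta_{12}=b\,\big(\varepsilon\,\dd\bar\alpha+A\wedge\varepsilon\bar\alpha+\varepsilon\bar\alpha\wedge c\big)=b\,s^{-1}\,\alpha\wedge\bar\gamma,\qquad\Theta_{21}=-\overline{\Theta_{12}}^{\,T}.
\]
Since $\dd c=\alpha^T\wedge\bar\alpha+2t^{-1}\gamma\wedge\bar\gamma$, all four blocks are of type $(1,1)$.

It remains to evaluate the blocks on $(Z_a,\bar Z_a)$ and sum over the frame. The forms $F_0$ and $\alpha\wedge\bar\gamma$ contribute $0$. The form $\alpha^T\wedge\bar\alpha$ contributes $2m$, the form $\dd c$ contributes $2m+2t^{-1}$, and $\varepsilon\bar\alpha\wedge(\varepsilon\alpha)^T$ contributes $-\varepsilon\varepsilon^T=-I_{2m}$. This yields the stated value of $K$.
\end{proof}

\end{document}
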